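\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{MainThm}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Generic maximal stretch]{Maximal stretch and closed geodesics for generic metrics of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston showed that the maximal stretch between two hyperbolic metrics on a closed surface is typically attained on a simple closed geodesic. In variable negative curvature, Dai and Knieper proved that the Mather set, on which the maximal stretch is attained, is nowhere dense unless the marked length spectra are proportional. We prove that on a closed surface the Mather set is a single closed geodesic for an open and dense set of pairs of metrics in the $C^\infty$ topology. Density holds even when the first metric and the conformal class of the second are prescribed. In every dimension, we show that the Mather set of a generic pair has zero entropy and Hausdorff dimension one.
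\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected, oriented manifold of dimension $n\ge2$, and let $R^-(M)$ be the space of smooth metrics of negative sectional curvature on $M$, with the $C^\infty$ topology. The \emph{maximal stretch} of $g_1,g_2\in R^-(M)$ is
\[
S(g_1,g_2)=\sup_{[\gamma]}\frac{\ell_{g_2}([\gamma])}{\ell_{g_1}([\gamma])},
\]
where $\ell_g([\gamma])$ is the length of the closed $g$-geodesic in the nontrivial free homotopy class $[\gamma]$. For distinct points of Teichm\"uller space, Thurston \cite{Th98} proved two facts about this supremum. It is always attained on a geodesic lamination, and it is typically attained on a simple closed geodesic.

Dai and Knieper \cite{DK25} studied the same problem on $R^-(M)$. There is a H\"older function $a_{g_1,g_2}$ on the unit tangent bundle $S^{g_1}M$ whose integral over each closed orbit is the corresponding $g_2$-length. An invariant probability measure is \emph{maximally stretched} if it gives $a_{g_1,g_2}$ the integral $S(g_1,g_2)$. The \emph{Mather set} $\M(g_1,g_2)$ is the closure of the union of the supports of these measures. It lies in the \emph{Aubry set} $\A(g_1,g_2)$, whose definition is recalled in Section \ref{sec:prelim}. Their first main theorem reads as follows.

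\begin{theorem}[\cite{DK25}]\label{thm:DK}
The set $\M(g_1,g_2)$ is nowhere dense exactly when the marked length spectra of $g_1$ and $g_2$ are not proportional.
\end{theorem}

They also construct pairs on a surface with non-proportional spectra whose Mather sets have positive entropy and Hausdorff dimension arbitrarily close to three \cite[Section 6]{DK25}. So the first of Thurston's two facts fails in variable curvature. The purpose of this paper is to show that the second one survives, except for the simplicity of the geodesic.

\subsection{The generic Mather set of a surface}

\begin{MainThm}[Section \ref{sec:closed}]\label{main1}
Let $M$ be a surface. There is an open and dense set $\mathcal O\subset R^-(M)\times R^-(M)$ with the following properties.
\begin{enumerate}
\item For $(g_1,g_2)\in\mathcal O$ there is a primitive class $[\gamma]$ such that $\M(g_1,g_2)$ and $\A(g_1,g_2)$ both equal the set of unit vectors tangent to the closed $g_1$-geodesic in $[\gamma]$. Up to orientation, $[\gamma]$ is locally constant on $\mathcal O$.
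\item For all $g_1,g_0\in R^-(M)$, the metric $g_0$ is a $C^\infty$ limit of metrics $g_2$ conformal to $g_0$ with $(g_1,g_2)\in\mathcal O$.
\end{enumerate}
\end{MainThm}

\begin{remark}
We add three comments on Theorem \ref{main1}.
\begin{itemize}
\item Every primitive class occurs on a nonempty open set of pairs (Remark \ref{rem:every}). Hence the geodesic cannot be required to be simple.
\item Near each point of $\mathcal O$, the maximal stretch is the length ratio of one fixed class.
\item Dai and Knieper ask whether the Aubry set equals the zero set of the Peierls barrier. That set lies between $\M$ and $\A$ \cite[Section 3]{DK25}, so the answer is yes on $\mathcal O$.
\end{itemize}
\end{remark}

\subsection{The dimension of the Mather set}
Geodesic laminations of a hyperbolic surface have Hausdorff dimension one \cite{BS85}. In arbitrary dimension we do not obtain a closed geodesic, but we do recover this property for generic pairs.

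\begin{MainThm}[Section \ref{sub:generic}]\label{main2}
For a residual set of pairs $(g_1,g_2)$ in $R^-(M)\times R^-(M)$ the following hold.
\begin{enumerate}
\item Exactly one maximally stretched measure is invariant under $v\mapsto-v$.
\item The geodesic flow has zero topological entropy on $\A(g_1,g_2)$.
\item The sets $\M(g_1,g_2)$, $\A(g_1,g_2)$ and their projections to $M$ have Hausdorff and box dimension one.
\end{enumerate}
For every fixed $g_1$, the same holds for a residual set of $g_2$ in each conformal class of $R^-(M)$.
\end{MainThm}

For arbitrary pairs, standard thermodynamic formalism gives the following sharpening of Theorem \ref{thm:DK}. By the examples above, the gap in it cannot be made uniform.

\begin{MainThm}[Section \ref{sub:all}]\label{main3}
If the marked length spectra of $g_1$ and $g_2$ are not proportional, then $\A(g_1,g_2)$ and $\M(g_1,g_2)$ have upper box dimension strictly less than $2n-1$.
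\end{MainThm}

\subsection{Other related works}
Theorem \ref{main1} is an instance of typical periodic optimization, conjectured by Ma\~n\'e \cite{Ma96} for Lagrangians and by Yuan and Hunt \cite{YH99} for hyperbolic systems. Contreras \cite{Co16} proved it for Lipschitz potentials over expanding maps. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ19} proved it for H\"older and $C^1$ potentials over Axiom A attractors of flows. Hao, Koval and Li \cite{HKL26} recently obtained prevalence for Lipschitz potentials over subshifts of finite type. In high regularity, the closest result we know is that of Gao, Shen and Zhang \cite{GSZ25}, for $C^r$ potentials over analytic or generic expanding circle maps.

These theorems do not apply to the maximal stretch. A conformal change provides only functions on $M$, not on $SM$, and it moves the geodesics. Moreover, a bump of width $\rho$ that is small in $C^k$ has height $O(\rho^k)$, which is too little for the penalization arguments used in low regularity.

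Several of our tools come from earlier work. Lemma \ref{lem:BQ} is the closing lemma of Bressaud and Quas \cite{BQ07}, and its use to obtain zero entropy goes back to Morris \cite{Mo08}. Generic uniqueness of optimal measures goes back to \cite{Ma96}, and the stability of periodic optimizers to \cite{YH99}. Proposition \ref{prop:dense} starts from a smooth variational principle in the spirit of \cite{BP87}. The passage from nearly constant word frequencies to a stretched exponential bound in Lemma \ref{lem:words} has a close relative in the uniform concentration argument of \cite{HKL26}. Exchanging the endpoints of two geodesics is a variant of the arguments that exclude crossings in \cite{Th98,GK17}. Lemma \ref{lem:param} adapts Gusfield's bound for parametric shortest paths \cite{Gu80}, and we iterate it as in Dinkelbach's method \cite{Di67}.

\subsection{Structure of the paper}
\begin{itemize}
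\item Section \ref{sec:prelim} collects known facts and computes how lengths and Lyapunov exponents vary in a conformal class.
\item Section \ref{sec:dim} produces a dense set of \emph{stable} metrics, for which nearly maximal measures are quantitatively close to the maximal one. It proves Theorems \ref{main2} and \ref{main3}.
\item Section \ref{sec:surface} codes the Mather set of a stable metric on a surface. Stability forces all word frequencies to be rational. If the Lyapunov exponents of the two metrics differ, the frequencies also lie in a finitely generated group, and the Mather set is periodic.
\item Section \ref{sec:closed} rules out that the two exponents agree on an open set of metrics without maximal closed geodesics. This proves Theorem \ref{main1}.
\end{itemize}

\subsection{Some notations}
We write $\phi_t$ for the geodesic flow, $X_g$ for its generator, $\pi\colon S^gM\to M$ for the projection, and $\iota(v)=-v$. A function $F$ on $S^gM$ is \emph{even} if $F\circ\iota=F$. Distances in $S^gM$ refer to the Sasaki metric, and H\"older and Lipschitz norms include the supremum norm. Functions on $M$ are regarded as functions on $S^gM$ through $\pi$. The letters $C,c$ denote positive constants that may change from line to line.

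\section{Geodesic stretch and conformal deformations}\label{sec:prelim}

The smooth metric $g_1$ is fixed unless stated otherwise. The second metric $g$ will often have finite regularity. It is always negatively curved and of class at least $C^{k_0}$, with $k_0$ chosen below.

\subsection{Currents and the defect}
We use the framework of \cite[Section 2]{DK25}. A nonzero geodesic current $\mu$ defines a finite invariant measure on $S^gM$. We denote its mass by $\ell_g(\mu)$ and its normalization by $m^g_\mu$, or $m_\mu$ when $g$ is clear. Projective currents form a compact space, in which closed geodesics are dense \cite{Si72}. The ratio $\ell_g(\mu)/\ell_{g_1}(\mu)$ is continuous in $\mu$ and in the metrics, for the $C^0$ topology.

For two metrics $g,g'$ there is a H\"older map $\Psi\colon S^gM\to S^{g'}M$ that sends each geodesic to the geodesic with the same endpoints at infinity. Its infinitesimal time change $a_{g,g'}$ is H\"older. The integral of $a_{g,g'}$ along a $g$-geodesic from $x$ to $y$ with forward endpoint $\eta$ is the Busemann cocycle
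\[
b^{g'}_\eta(x,y)=\lim_{y'\to\eta}\big(d_{g'}(x,y')-d_{g'}(y,y')\big).
\]
The \emph{transfer} of a H\"older function $F$ on $S^{g'}M$ is the H\"older function $(F\circ\Psi)\,a_{g,g'}$ on $S^gM$. A function and its transfer have the same integrals over corresponding closed geodesics, and more generally against the unnormalized measures of any current.

The \emph{defect} of a current is
\[
D_g(\mu)=\log S(g_1,g)-\log\frac{\ell_g(\mu)}{\ell_{g_1}(\mu)}\ \ge 0 .
\]
We call $\mu$ \emph{maximal} if $D_g(\mu)=0$. Let $\M_g\subset S^gM$ be the closure of the union of the supports of $m^g_\mu$ over all maximal $\mu$. This is the Mather set, drawn in the unit tangent bundle of the second metric.

A continuous function $u$ on $S^{g_1}M$ is a \emph{weak supersolution} if
\[
u(\phi_tv)-u(v)\ge\int_0^t\big(a_{g_1,g_2}(\phi_sv)-S(g_1,g_2)\big)\,ds\qquad\text{for all $v$ and $t\ge0$}.
\]
The Aubry set $\A(g_1,g_2)$ is the union of the orbits along which equality holds for every such $u$. It is compact and invariant, it contains $\M(g_1,g_2)$, and every invariant probability measure on it is maximally stretched \cite[Sections 3 and 4]{DK25}.

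\subsection{Some facts from hyperbolic dynamics}
We use the following known results.
\begin{enumerate}
\item[(F1)] \emph{Shadowing} \cite{FH19}. Two geodesics of $\widetilde M$ that stay at bounded distance during $[-t,t]$ are $Ce^{-ct}$-close at time $0$, up to a time shift. A pseudo-orbit with small jumps of size at most $\eps$, and with pieces of length bounded below, is $C\eps$-shadowed by an orbit, which is closed if the pseudo-orbit is periodic. Closing up a single segment with gap $\eps$ changes the integral of an $\alpha$-H\"older function $F$ by at most $C\|F\|_\alpha\eps^\alpha$.
\item[(F2)] \emph{Sub-actions} \cite[Theorem 1]{LT05}. A H\"older function with nonnegative integrals over all closed orbits can be written as $W+X_gu$, with $W\ge0$ and $u$ H\"older. The statement for smooth metrics passes to our metrics through a H\"older orbit equivalence with positive H\"older time change.
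\item[(F3)] \emph{Structural stability} \cite{KKPW89,Co92}. For each $K\ge1$ there is an integer $k(K)$ with the following property. If $g$ is of class $C^{k(K)}$, there are $\alpha>0$ and a $C^K$ map $g'\mapsto A_{g'}$, from a $C^{k(K)}$-neighborhood of $g$ to $C^\alpha(S^gM)$, such that $\ell_{g'}(\beta)=\int_\beta A_{g'}$ for every closed $g$-geodesic $\beta$.
\end{enumerate}
We put $k_0=\max\{10,k(1)\}$. By (F2) we can write
\begin{equation}\label{eq:sub}
S(g_1,g)\,a_{g,g_1}-1=W+X_gu,\qquad W\ge0 .
\end{equation}
Then $\int W\,dm^g_\mu=e^{D_g(\mu)}-1$, so $W$ vanishes on $\M_g$. Consequently every invariant measure on $\M_g$ is maximal, and a closed geodesic $\gamma$ satisfies
\begin{equation}\label{eq:near}
D_g(\gamma)\le C\max_{v\in\gamma}\dist(v,\M_g)^{c}.
\end{equation}

\subsection{Variation of lengths and Lyapunov exponents}
For $g_0\in R^-(M)$ and $k\ge k_0$, put
\[
\U_\eps=\U^k_\eps(g_0)=\{e^{2\psi}g_0:\|\psi\|_{C^k}<\eps\}.
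\]
We always take $\eps$ so small that $e^{2\eps}\le2$ and that all these metrics have curvature at most some $-\kappa<0$.

On a surface, let $U_g>0$ be the unstable solution of the Riccati equation $X_gU+U^2+K_g=0$, where $K_g$ is the Gauss curvature. Define
\[
\Lambda_g(\mu)=\ell_g(\mu)\int U_g\,dm^g_\mu,\qquad
\Phi_g(\mu)=\frac{\Lambda_g(\mu)-\Lambda_{g_1}(\mu)}{\ell_g(\mu)} .
\]
For a closed geodesic, $\Lambda_g$ is the logarithm of the unstable multiplier. Hence $\Lambda_g$ and $\Phi_g$ are invariant under $\iota$. We have $\Phi_g(\mu)=\int F_g\,dm^g_\mu$, where $F_g$ is $U_g$ minus the transfer of $U_{g_1}$. The H\"older exponents and norms of $U_g$, $\Psi$ and $a_{g,g_1}$ are controlled by curvature bounds and $C^3$ bounds on the metrics. So the functions $F_g$, $g\in\U_\eps$, are bounded in one H\"older norm.

\begin{lemma}\label{lem:var}
Let $\varphi$ be of class $C^{k_0}$, and consider $g^t=e^{2t\varphi}g$ for those $t$ with $g^t\in\U_\eps$. The following hold with constants depending only on $\U_\eps$ and $g_1$.
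\begin{enumerate}
\item The closed $g^t$-geodesic $\gamma^t$ of a given class moves with normal speed at most $C\|\varphi\|_{C^1}$.
\item If $g$ and $e^{2\varphi}g$ lie in $\U_\eps$, then every current satisfies
\[
\Big|\log\ell_{e^{2\varphi}g}(\mu)-\log\ell_g(\mu)-\int\varphi\,dm^g_\mu\Big|\le C\|\varphi\|_{C^1}^2 .
\]
On a surface, also $|\Phi_{e^{2\varphi}g}(\mu)-\Phi_g(\mu)|\le C\|\varphi\|_{C^2}$.
\item On a surface, if $\Delta_{g^t}\varphi\ge\frac14$ along $\gamma^t$, then
\[
\frac d{dt}\Lambda_{g^t}(\gamma)\ge\big(c-C\|\varphi\|_{C^1}\big)\,\ell_{g^t}(\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Closed geodesics are nondegenerate, so they depend differentiably on $t$. It suffices to compute at $t=0$. Dots denote derivatives in $t$ and primes derivatives in arclength. The normal variation field $Y$ solves
\[
Y''+R(Y,\gamma')\gamma'=(\nabla\varphi)^\perp .
\]
At a maximum of $|Y|$ we have $\langle Y'',Y\rangle\le0$, hence $\kappa|Y|\le\|\nabla\varphi\|_\infty$. This is (1). Next,
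\[
\dot\ell=\int_\gamma\varphi,\qquad \ddot\ell=\int_\gamma\big(\varphi^2+d\varphi(Y)\big).
\]
This gives the first estimate in (2) for closed geodesics, and then for all currents by density.

On a surface, the curvature along $\gamma^t$ has derivative $-\Delta\varphi-2\varphi K+dK(Y)$. Differentiating the Riccati equation gives
\[
\dot U'+2U\dot U=\Delta\varphi+E,\qquad E=\varphi U'+2\varphi K-dK(Y),
\]
with $|E|\le C\|\varphi\|_{C^1}$. The periodic solution is
\[
\dot U(s)=\int_{-\infty}^s\exp\Big(-2\int_\tau^sU\Big)(\Delta\varphi+E)(\tau)\,d\tau .
\]
Since $c\le U\le C$ and $\dot\Lambda=\int_\gamma(\dot U+\varphi U)$, we obtain (3) and the bound $|\dot\Lambda|\le C\|\varphi\|_{C^2}\,\ell$. The latter gives the second estimate in (2).
\end{proof}

\section{The dimension of the Mather set}\label{sec:dim}

In this section the dimension $n$ is arbitrary. We let $L>0$ be a constant with $\|D\phi_t\|\le e^{L|t|}$. A \emph{Bowen ball} $B_t(v,\eps)$ consists of the vectors that stay $\eps$-close to the orbit of $v$ during $[0,t]$.

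\subsection{Arbitrary pairs}\label{sub:all}

\begin{proof}[Proof of Theorem \ref{main3}]
The compact invariant set $\A=\A(g_1,g_2)$ is proper, since otherwise every closed geodesic would be maximal. Let $J^u$ be the infinitesimal unstable Jacobian. By \cite{BR75}, $h(m)-\int J^u\,dm\le0$ for all invariant probability measures, with equality only for the Liouville measure. Entropy is upper semicontinuous, so the pressure $P$ of $-J^u$ on $\A$ is negative.

Fix a small $\eps$ and let $E$ be a maximal $(t,\eps)$-separated subset of $\A$. The balls $B_t(v,2\eps)$, $v\in E$, cover the $\eps e^{-Lt}$-neighborhood of $\A$. By the volume lemma of \cite{BR75}, their total volume is at most
\[
C\sum_{v\in E}\exp\Big(-\int_0^tJ^u(\phi_sv)\,ds\Big)\le Ce^{tP/2}
\]
for large $t$. Hence $\A$ has upper box dimension at most $2n-1-|P|/(2L)$.
\end{proof}

\subsection{Two approximation lemmas}
The first lemma replaces test functions on $S^gM$ by test functions on $M$, at a cost proportional to the length of a closed geodesic.

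\begin{lemma}\label{lem:test}
Let $g\in\U_\eps$, let $\gamma$ be a closed $g$-geodesic of length $T$, and let $F$ be even with $\|F\|_\alpha\le1$. For small $\rho>0$ there is $h\in C^\infty(M)$, with $\|h\|_{C^r}\le C_r\rho^{-r}$ for all $r$, such that every current $\nu$ satisfies
\[
\int F\,d(m_\gamma-m_\nu)\le\int h\,d(m_\gamma-m_\nu)+CT\rho^{\alpha/2}.
\]
The constants are uniform on $\U_\eps$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $(\chi_i)$ whose supports have diameter at most $\rho$ and bounded multiplicity, with $\|\chi_i\|_{C^r}\le C_r\rho^{-r}$. If $\gamma$ has a vector $v_i$ based in $\supp\chi_i$, choose one and put $h_i=F(v_i)$. Otherwise put $h_i=-1$. Let $h=\sum h_i\chi_i$.

Call $w\in S^gM$ \emph{bad} if some vector $v$ of $\gamma$ satisfies $d(\pi v,\pi w)\le\rho$ and $d(w,\pm v)>\rho^{1/2}$. If $w$ is not bad, then $h(\pi w)\le F(w)+\rho^{\alpha/2}$. If in addition $w$ is a vector of $\gamma$, then $h(\pi w)\ge F(w)-\rho^{\alpha/2}$.

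It remains to bound the measure of the bad set. A unit geodesic segment in $\widetilde M$ comes close to at most $CT$ lifts of $\gamma$. If it is $\rho$-close to a given lift at two times $\sigma$ apart, then at those times its direction differs from that of the lift by at most $C\rho/\sigma$. Hence each lift accounts for bad times of total length at most $C\rho^{1/2}$. So every invariant probability measure gives the bad set mass at most $CT\rho^{1/2}$.
\end{proof}

The second lemma is due to Bressaud and Quas \cite{BQ07} for shifts; see \cite{HLMXZ19} for flows. We include the short proof in the form we need.

\begin{lemma}\label{lem:BQ}
Let $Z\subset S^gM$ be nonempty, compact and invariant. For all large $t$ there is a closed geodesic $\gamma_t$ in the $Ce^{-ct}$-neighborhood of $Z$ with $\ell_g(\gamma_t)=e^{o(t)}$.
\end{lemma}

\begin{proof}
Fix a small $\eps$. Let $N(t)$ be the least number of sets in a partition of $Z$ such that any two points of the same set stay $\eps$-close during $[0,t]$. This function is submultiplicative. So there is $h\ge0$ with $e^{ht}\le N(t)=e^{ht+o(t)}$.

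Take such a partition with $N=N(t)$ sets, and draw an arrow $P\to P'$ if $\phi_tP$ meets $P'$. Put $q=\lceil3Ne^{-ht}\rceil=e^{o(t)}$. Suppose there is no closed path of length less than $2q$. Then a path with $q$ vertices has no repetition. It is also determined by its set of vertices, since two different orderings would produce a short closed path. The number of such paths is therefore at most
\[
\binom Nq\le(eN/q)^q<e^{hqt}.
\]
But partitioning $Z$ by itineraries shows that there are at least $N(qt)\ge e^{hqt}$ of them.

So there is a closed path $(P_i)$ of length less than $2q$. Choose $v_i\in P_i$ with $\phi_tv_i\in P_{i+1}$. By (F1), the vector $\phi_{3t/2}v_i$ is $Ce^{-ct}$-close to $\phi_{t/2+\sigma_i}v_{i+1}$ for some bounded $\sigma_i$. This defines a periodic pseudo-orbit in $Z$, and we shadow it.
\end{proof}

\subsection{Stable metrics}

\begin{definition}
The metric $g$ is \emph{stable} if there are an $\iota$-invariant maximal current $\mu$ and constants $C,\theta>0$ such that
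\begin{equation}\label{eq:stable}
\Big|\int F\,dm_\nu-\int F\,dm_\mu\Big|\le C\|F\|_{\Lip}\,D_g(\nu)^\theta
\end{equation}
for all currents $\nu$ and all even Lipschitz functions $F$ on $S^gM$.
\end{definition}

\begin{proposition}\label{prop:dense}
For every $k\ge k_0$, each $g_0\in R^-(M)$ is a $C^k$ limit of stable metrics of class $C^k$ that are conformal to $g_0$.
\end{proposition}

\begin{proof}
Choose an integer $s$ such that the Sobolev space $H^s(M)$ embeds compactly in $C^k(M)$, and write $\|\cdot\|$ for its norm. The function $\psi\mapsto\log S(g_1,e^{2\psi}g_0)$ is $1$-Lipschitz for the supremum norm. It is therefore weakly continuous on a small closed ball $\|\psi\|\le\eps$. So for $B>0$ the function
\[
\log S(g_1,e^{2\psi}g_0)-B\|\psi\|^2
\]
attains its maximum over this ball at some $\psi$. Comparison with $0$ gives $\|\psi\|\le C/B$. We take $B$ so large that $\|\psi\|\le\eps/2$, and show that $g=e^{2\psi}g_0$ is stable.

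For $\|h\|\le\eps/2$ and any current $\nu$, Lemma \ref{lem:var}(2) and the choice of $\psi$ give
\[
-D_g(\nu)+\int h\,dm_\nu-C\|h\|^2\le\log\frac{S(g_1,e^{2h}g)}{S(g_1,g)}\le2B\langle\psi,h\rangle+B\|h\|^2 .
\]
Apply this to $\pm h$, rescaled to have norm comparable to $D_g(\nu)^{1/2}$, or norm tending to zero if $D_g(\nu)=0$. We obtain
\begin{equation}\label{eq:quad}
\Big|\int h\,dm_\nu-2B\langle\psi,h\rangle\Big|\le C\|h\|\,D_g(\nu)^{1/2}\qquad\text{for all }h\in H^s(M).
\end{equation}

Let $\delta>0$ be small. By Lemma \ref{lem:BQ} and \eqref{eq:near}, there is a closed geodesic $\gamma$ with $D_g(\gamma)\le\delta$ and length $T\le\delta^{-1/(16s)}$. Let $F$ be even with $\|F\|_{\Lip}\le1$, and suppose $D_g(\nu)\le\delta$. Apply Lemma \ref{lem:test} to $\pm F$ with $\rho=\delta^{1/(4s)}$, and use \eqref{eq:quad} for $\gamma$ and $\nu$. This yields
\[
\Big|\int F\,d(m_\gamma-m_\nu)\Big|\le C\big(\rho^{-s}\delta^{1/2}+T\rho^{1/2}\big)\le C\delta^{1/(16s)} .
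\]
The same bound holds for an $\iota$-invariant maximal current $\mu$ in place of $\nu$; such a current exists by symmetrization. Hence \eqref{eq:stable} holds with $\theta=1/(16s)$ when $D_g(\nu)$ is small. It holds for all $\nu$ after increasing $C$.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $g$ be stable. Then $m_\nu+\iota_*m_\nu=2m_\mu$ for every maximal current $\nu$, and $\M_g=\supp m_\mu$. Every maximal measure has zero entropy, and $\M_g$ has box dimension one.
\end{proposition}

\begin{proof}
The first two claims follow from \eqref{eq:stable}. Let $m$ be ergodic and maximal, and let $\gamma_t$ be given by Lemma \ref{lem:BQ} for $Z=\M_g$. Apply \eqref{eq:stable} and \eqref{eq:near} to the distance function from $\gamma_t\cup\iota\gamma_t$. For some $c'>0$, the $e^{-c't}$-neighborhood of this set has $m$-measure tending to one. For every $\eps$, this neighborhood is covered by $e^{o(t)}$ Bowen balls of radius $\eps$ and length $c't/(2L)$. By Katok's entropy formula \cite[Theorem 1.1]{Ka80}, applied to a time-$\tau$ map for which $m$ is ergodic, $m$ has zero entropy. By ergodic decomposition, so does every maximal measure. The variational principle shows that $\M_g$ has zero topological entropy.

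Finally, let $Z$ be any nonempty compact invariant set of zero entropy. It is covered by $e^{o(t)}$ sets whose points stay $\eps$-close during $[-t,t]$. By (F1), each of them lies within $Ce^{-ct}$ of an orbit arc of length one. So $Z$ has upper box dimension at most one. As $Z$ contains an orbit, both $Z$ and $\pi Z$ have Hausdorff and box dimension one.
\end{proof}

\subsection{Generic pairs}\label{sub:generic}

\begin{proof}[Proof of Theorem \ref{main2}]
Identify projective currents with the invariant probability measures of one reference metric. This gives them a distance and an upper semicontinuous entropy function. By Abramov's formula, vanishing of the entropy does not depend on the reference metric.

Say that a pair has property $P_\eps$ if all its maximal currents have entropy less than $\eps$, and the $\iota$-invariant ones form a set of diameter less than $\eps$. The set of maximal currents depends upper semicontinuously on the pair, in the $C^0$ topology. So $P_\eps$ is an open condition. It holds for $(g_1,g)$ when $g$ is stable. By Proposition \ref{prop:dense} and smoothing of the conformal factor, it holds for a $C^\infty$-dense set of $g_2$ in each conformal class.

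Intersecting over $\eps=1/i$ gives the residual sets. Item (1) is then clear, item (2) follows from the variational principle, and item (3) from the last paragraph of the preceding proof.
\end{proof}

\section{The Mather set of a stable metric on a surface}\label{sec:surface}

In this section $M$ is a surface, $g$ is a stable metric with $\iota$-invariant maximal current $\mu$, and $\M=\M_g$. Constants may depend on $g$.

\subsection{Coding by a triangulation}
The compact set $\pi\M$ has zero area by Proposition \ref{prop:zero}. Take a triangulation of $M$ by small $g$-geodesic triangles. After a slight perturbation, its vertices lie at distance at least $2r_0>0$ from $\pi\M$.

Let $\Omega\subset S^gM$ be the union of the orbits that stay at distance at least $r_0$ from all vertices. Such geodesics cross the edges at angles bounded below, and the time between consecutive crossings is bounded above and below. A \emph{letter} is an edge together with a direction of crossing, so each geodesic in $\Omega$ reads a bi-infinite sequence of letters. Traversing a word $w$ backwards gives a word $\bar w$.

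Let $p(m)$ be the number of words of length $m$ that occur in $\M$. The \emph{Rauzy graph} $G_m$ has these words as vertices. Its edges are the words of length $m+1$ that occur in $\M$, each going from its prefix to its suffix. The next three properties follow from (F1) and the uniform transversality. The first two also apply to long geodesic segments that stay close to $\M$.
\begin{enumerate}
\item[(C1)] If two geodesics in $\Omega$ read the same word of length $2m+1$, their vectors at the central crossing are $Ce^{-cm}$-close.
\item[(C2)] Two geodesics in $\Omega$ that are $ce^{-Cm}$-close at a crossing read the same $m$ letters on either side of it.
\item[(C3)] For large $m$, every bi-infinite path in $G_m$ is read by a unique geodesic, which stays within $Ce^{-cm}$ of $\M$. A closed path $z$ gives a closed geodesic $\gamma_z$.
\end{enumerate}

Thus the flow on $\M$ is a suspension of a subshift. Its entropy vanishes, so $p(m)=e^{o(m)}$. The measure $m_\mu$ induces a shift-invariant probability measure. Let $f(w)$ be the frequency of the word $w$ for this measure, and let $\bar\tau$ be the mean time between crossings. Since $\M=\supp m_\mu$, we have $f(w)=f(\bar w)>0$ for every word of $\M$. In particular $f$ is a positive circulation on $G_m$. So every path in $G_m$ can be closed up by adding at most $p(m)$ edges.

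\subsection{Frequencies and complexity}
Let $|z|$ be the number of edges of a closed path $z$, and let $\#_z(w)$ be the number of occurrences of $w$ in one period.

\begin{lemma}\label{lem:balance}
Let $m$ be large, let $z$ be a closed path in $G_m$, and let $w$ be a word of length $i\le m$. Then
\[
\Big|\frac{\ell_g(\gamma_z)}{|z|}-\bar\tau\Big|\le Ce^{-cm},\qquad
\Big|\frac{\#_z(w)+\#_z(\bar w)}{2|z|}-f(w)\Big|\le Ce^{Ci-cm}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of integral one supported in $(0,\tau_0)$, where $\tau_0$ is less than the time between any two crossings. Define $F$ on $\Omega$ by $F(\phi_tv)=\chi(t)$ if $0<t<\tau_0$ and $v$ is a crossing vector at which the word $w$ begins, and by $F=0$ elsewhere. By (C2), $\|F\|_{\Lip}\le Ce^{Ci}$. Extend $F$ to $S^gM$ with the same bound and take its even part.

The integrals of this function against $m_{\gamma_z}$ and $m_\mu$ are
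\[
\frac{\#_z(w)+\#_z(\bar w)}{2\ell_g(\gamma_z)}\qquad\text{and}\qquad\frac{f(w)}{\bar\tau}.
\]
By (C3), \eqref{eq:near} and \eqref{eq:stable}, they differ by at most $Ce^{Ci-cm}$. Summing over the words of length one gives the first estimate, and the second follows.
\end{proof}

\begin{lemma}\label{lem:words}
All frequencies $f(w)$ are rational, and $\log p(m)\le Cm^{1/3}$.
\end{lemma}

\begin{proof}
Fix $w$, and choose a closed path in each $G_m$ with at most $p(m)$ edges. Lemma \ref{lem:balance} gives fractions with denominators at most $2p(m)=e^{o(m)}$ that converge exponentially fast to $f(w)$. Two consecutive fractions are eventually too close to be distinct. So the sequence is eventually constant, and $f(w)$ is rational.

For the second claim, choose an integer $A\ge1$ such that the last bound in Lemma \ref{lem:balance} is at most $Ce^{-i}$ when $m=Ai$. Let $i$ be large and $m=Ai$. Consider two words $x,y$ of $\M$ of length $8m$ that have the same first $m$ letters and the same last $m$ letters. They are paths in $G_m$ with the same endpoints. Closing both by the same path gives closed paths $z,z'$ with $|z|=|z'|=e^{o(i)}$.

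For each word $w$ of length $i$, the integers $\#_z(w)+\#_z(\bar w)$ and $\#_{z'}(w)+\#_{z'}(\bar w)$ differ by at most $C|z|e^{-i}<1$, so they are equal. After cancelling the common part of $z$ and $z'$, we see that each subword of $y$ of length $i$ occurs in $x$ or in $\bar x$. As $y$ is a concatenation of $8A$ such subwords, there are at most $(16m)^{8A}$ choices of $y$ for a given $x$. Therefore
\[
p(8m)\le p(m)^2(16m)^{8A}.
\]
Iteration from a large multiple $m_0$ of $A$ gives $\log p(8^lm_0)\le C2^l$. Since $p$ is nondecreasing, the claim follows.
\end{proof}

\subsection{Cross ratios}
The cross ratio of four distinct points of $\partial\widetilde M$ is
\[
[\xi,\xi';\eta,\eta']_g=\lim\big(d_g(x,y')+d_g(x',y)-d_g(x,y)-d_g(x',y')\big),
\]
where $x,x',y,y'$ tend to $\xi,\xi',\eta,\eta'$ respectively.

\begin{lemma}\label{lem:cross}
If the geodesics $(\xi,\eta)$ and $(\xi',\eta')$ are lifts of orbits of $\M$ and have four distinct endpoints, then
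\[
[\xi,\xi';\eta,\eta']_g\le S(g_1,g)\,[\xi,\xi';\eta,\eta']_{g_1}.
\]
\end{lemma}

\begin{proof}
Take long segments $[x,y]$ and $[x',y']$ on the two geodesics. On $(\xi,\eta')$ take the segment with endpoints nearest to $x$ and $y'$, and on $(\xi',\eta)$ the one with endpoints nearest to $x'$ and $y$. Integrate \eqref{eq:sub} over the last two segments and subtract its integrals over the first two.

As the points go to infinity, the terms involving $u$ cancel by uniform continuity. The contribution of $W$ is nonnegative, because $W$ vanishes on $\M$. The alternating sum of the lengths tends to the cross ratio of $g$. By the cocycle property, the alternating sum of the integrals of $a_{g,g_1}$ is $b^{g_1}_{\eta'}(x,x')-b^{g_1}_\eta(x,x')+o(1)$, which tends to the cross ratio of $g_1$.
\end{proof}

We need two classical properties of the Liouville current $\lambda_g$. Let $I_-$ and $I_+$ be disjoint arcs of $\partial\widetilde M$, with endpoints $\xi,\xi'$ and $\eta,\eta'$.
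\begin{enumerate}
\item[(F4)] With a suitable normalization, $[\xi,\xi';\eta,\eta']_g=\pm\lambda_g(I_-\times I_+)$. The sign is positive if $(\xi,\eta)$ and $(\xi',\eta')$ are disjoint, and negative if they cross \cite{Ot90,Ot92}.
\item[(F5)] Let $x_-,x_+\in\widetilde M$. Suppose that, for both signs, the visual length of $I_\pm$ and the visual distance between the two arcs, as seen from $x_\pm$, are at least $c_0$. Then
\[
\log\lambda_g(I_-\times I_+)=-\int_{[x_-,x_+]}U_g+O(1),
\]
where the error depends only on $g$ and $c_0$.
\end{enumerate}
Property (F5) is the Gibbs property of the Liouville current \cite[Chapters 3 and 7]{PPS15}. Indeed, the measure of the box is comparable to the visual length of $I_+$ from $x_-$, and the density of the visual measure from $x_-$ with respect to that from $x_+$ is comparable on $I_+$ to $\exp(-\int U_g)$.

\begin{proposition}\label{prop:twist}
If $\Phi_g(\mu)\ne0$, then some closed geodesic is maximal for $g$.
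\end{proposition}

\begin{proof}
A geodesic that enters a triangle leaves it through one of the two other sides. So a word $w$ has two possible preceding letters $a$ and two possible following letters $b$. We claim that for all sufficiently long $w$, one of the four words $awb$ does not occur in $\M$.

Suppose that all four occur for a long word $w$. Lift $w$ to a chain of edges in $\widetilde M$. Let $x_-$ be the third vertex of the triangle before the first edge, and $x_+$ the third vertex of the triangle after the last edge. The letter $a$ determines on which side of the geodesic the point $x_-$ lies, and $b$ does the same for $x_+$. We obtain four lifted geodesics of $\M$ that realize all four combinations of sides.

Each of them passes at distance between $r_0$ and $C$ from $x_-$. By the curvature bounds, it subtends at $x_-$ an angle in $[c,\pi-c]$. Seen from $x_-$, its forward endpoint is almost in the direction of $x_+$. The symmetric statements hold at $x_+$. Hence its two endpoints lie at a definite angle from the line through $x_-$ and $x_+$, on the sides determined by $a$ and $b$ respectively.

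Label the four geodesics by the sides of this line on which their backward and forward endpoints lie. Those of types (left, left) and (right, right) are disjoint. Those of types (left, right) and (right, left) cross. Each of these two pairs defines a box $B=I_-\times I_+$ that satisfies the hypothesis of (F5) for $g$. It also does so for $g_1$, with another constant, because the visual metrics of $g$ and $g_1$ at a point are uniformly equivalent as uniform structures, by cocompactness.

Let $\Theta$ be the integral of $F_g$ along a segment of $\M$ that reads $w$. Integrals of a H\"older function along geodesic segments with endpoints at bounded distance differ by $O(1)$. So (F5) gives, for both boxes,
\[
\log\lambda_{g_1}(B)-\log\lambda_g(B)=\Theta+O(1).
\]
By Lemma \ref{lem:cross} and (F4), we have $\lambda_g(B)\le S(g_1,g)\lambda_{g_1}(B)$ for the disjoint pair and the reverse inequality for the crossing pair. Thus $|\Theta|\le C$.

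On the other hand, $\Phi_g$ is $\iota$-invariant, so Proposition \ref{prop:zero} shows that every invariant probability measure on $\M$ gives $F_g$ the integral $\Phi_g(\mu)\ne0$. The time averages of $F_g$ therefore converge uniformly on $\M$ to this number. So $|\Theta|$ tends to infinity with the length of $w$, and the claim is proved.

The $2\times2$ table $\big(f(awb)\big)_{a,b}$ has row sums $f(aw)$ and column sums $f(wb)$. If one entry is zero, the other three are integer combinations of these sums. By induction on the length, all frequencies lie in the group generated by finitely many of them. These are rational by Lemma \ref{lem:words}, so all frequencies lie in $q^{-1}\mathbb Z$ for some integer $q$. Then $p(m)\le q$ for every $m$. The subshift is finite, and $\M$ consists of closed orbits.
\end{proof}

\section{Closed geodesics as Mather sets}\label{sec:closed}

\subsection{Persistence of a maximal closed geodesic}
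The first lemma holds in every dimension.

\begin{lemma}\label{lem:lock}
Let $\gamma$ be a primitive closed $g$-geodesic that is maximal for $(g_1,g)$. Let $\chi\ge0$ be a smooth function on $M$ that vanishes exactly on the image of $\gamma$, and put $g'=e^{-2\sigma\chi}g$ with $\sigma>0$ small. For every smooth pair $(h_1,h_2)$ sufficiently $C^{k_0}$-close to $(g_1,g')$, both $\M(h_1,h_2)$ and $\A(h_1,h_2)$ equal the set of unit vectors tangent to the closed $h_1$-geodesic homotopic to $\gamma$.
\end{lemma}

\begin{proof}
We first show the following. If $F$ is H\"older on $S^gM$ and has integral zero over $\gamma$ and over $\iota\gamma$, then
\begin{equation}\label{eq:linear}
\Big|\int_\beta F\Big|\le C\|F\|_\alpha\int_\beta\chi\qquad\text{for every closed $g$-geodesic }\beta .
\end{equation}
Let $V$ be a small open neighborhood of $\gamma\cup\iota\gamma$ in $S^gM$. An orbit segment in $V$ approaches $\gamma$ or $\iota\gamma$ exponentially away from its ends, so the integral of $F$ over it is at most $C\|F\|_\alpha$ in absolute value. A geodesic arc inside the image of $\gamma$ is tangent to $\gamma$. So by compactness $\int_0^1\chi(\phi_tv)\,dt\ge c$ for $v\notin V$.

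We may iterate $\beta$ and assume that it is long. If $\beta$ stays in $V$, it is a multiple of $\gamma$ or $\iota\gamma$, and there is nothing to prove. Otherwise take a maximal $1$-separated set of times at which $\beta\notin V$, and let $q$ be its cardinality. Then $\int_\beta\chi\ge cq$. Removing the $1$-neighborhoods of these times leaves at most $q$ segments, all in $V$. This proves \eqref{eq:linear}.

Both $\chi$ and $d\chi$ vanish along $\gamma$, so $\gamma$ is a $g'$-geodesic of unchanged length. For any $\beta$ we have $\ell_{g'}(\beta)\le\int_\beta e^{-\sigma\chi}$. Hence
\[
S(g_1,g)\,\ell_{g_1}(\beta)-\ell_{g'}(\beta)\ge c\sigma\int_\beta\chi ,
\]
and both sides vanish for $\gamma$ and $\iota\gamma$. Put $S'=\ell_{h_2}(\gamma)/\ell_{h_1}(\gamma)$. By (F3) and transfer, $S'\ell_{h_1}(\beta)-\ell_{h_2}(\beta)$ differs from the left side above by $\int_\beta F$, where $F$ is small in a fixed H\"older norm. This $F$ has integral zero over $\gamma$ and $\iota\gamma$. So for $(h_1,h_2)$ close enough to $(g_1,g')$, \eqref{eq:linear} gives
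\[
S'\ell_{h_1}(\beta)-\ell_{h_2}(\beta)\ge\frac{c\sigma}2\int_\beta\chi .
\]
In particular $S'=S(h_1,h_2)$, and $\gamma$ is maximal for $(h_1,h_2)$.

Let $d_\gamma$ be the distance in $S^{h_1}M$ to the two orbits corresponding to $\gamma$. Apply \eqref{eq:linear} to the transfer of $d_\gamma$. It follows that for small $c'>0$ the function $S'-a_{h_1,h_2}-c'd_\gamma$ has nonnegative integrals over all closed orbits. By (F2) there is $u$ with $S'-a_{h_1,h_2}+X_{h_1}u\ge c'd_\gamma$. Then $u$ is a weak supersolution, and equality for $u$ can hold only on $\{d_\gamma=0\}$. Thus $\{d_\gamma=0\}\subset\M(h_1,h_2)\subset\A(h_1,h_2)\subset\{d_\gamma=0\}$.
\end{proof}

\begin{remark}\label{rem:every}
For $g=g_1$ every closed geodesic is maximal. So each primitive class gives the Mather set on a nonempty open set of pairs, and this set accumulates at $(g_1,g_1)$.
\end{remark}

\subsection{The case of equal Lyapunov exponents}
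From now on $M$ is a surface. We fix $g_0\in R^-(M)$, $k\ge k_0$ and a small $\eps$, and write $\U_\eps=\U^k_\eps(g_0)$.

\begin{lemma}\label{lem:loj}
Suppose that no metric in $\U_\eps$ has a maximal closed geodesic. Then there are $C,\theta_0>0$ such that
\[
|\Phi_g(\gamma)|\le C\,\ell_g(\gamma)\,D_g(\gamma)^{\theta_0}
\]
for all $g\in\U_{\eps/2}$ and all closed geodesics $\gamma$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:twist}, $\Phi$ vanishes on the maximal currents of every stable metric in $\U_\eps$. These metrics are dense in $\U_\eps$ by Proposition \ref{prop:dense}. By compactness and Lemma \ref{lem:var}(2), every $g'\in\U_\eps$ therefore has a maximal current $\nu$ with $\Phi_{g'}(\nu)=0$.

We may assume that $D_g(\gamma)$ is small, and we write it as $\rho^{k+2}$. Apply Lemma \ref{lem:test} to the even part of $\pm F_g$, whose $\alpha$-H\"older norm is uniformly bounded. Let $h$ be the resulting function. The metric $g'=\exp(2\rho^{k+1}h)\,g$ lies in $\U_\eps$, since $\|\rho^{k+1}h\|_{C^k}\le C\rho$. Choose $\nu$ for $g'$ as above.

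The length ratio of $\nu$ for $g'$ is at least that of $\gamma$. So Lemma \ref{lem:var}(2) gives
\[
\rho^{k+1}\int h\,d(m^g_\gamma-m^g_\nu)\le D_g(\gamma)+C\rho^{2k}\le C\rho^{k+2},
\]
as well as $|\Phi_g(\nu)|=|\Phi_g(\nu)-\Phi_{g'}(\nu)|\le C\rho^{k-1}$. By the choice of $h$,
\[
\pm\Phi_g(\gamma)\le\pm\Phi_g(\nu)+C\rho+C\ell_g(\gamma)\rho^{\alpha/2}\le C\ell_g(\gamma)\rho^{\alpha/2}.
\]
We take $\theta_0=\alpha/(2k+4)$.
\end{proof}

\begin{theorem}\label{thm:exists}
Some metric in $\U_\eps$ has a maximal closed geodesic.
\end{theorem}

\begin{proof}
Suppose not, and let $\theta_0$ be as in Lemma \ref{lem:loj}. Fix an integer $K\ge3$ with $(K-1)\theta_0\ge4$. By Proposition \ref{prop:dense}, there is a stable metric $g\in\U_{\eps/4}$ of class $C^{\max\{k,k(K)\}}$. Let $\theta$ be its exponent in \eqref{eq:stable}. We use the notation of Section \ref{sec:surface} for $g$.

\smallskip
\emph{Step 1: a deformation that increases the exponents.}
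The set $\pi\M$ has zero area. Choose a smooth function $0\le\chi\le1$ that equals $1$ near $\pi\M$ and has support of small area. Let $\varphi$ be the solution with mean zero of $\Delta_{g_0}\varphi=\chi-\bar\chi$, where $\bar\chi\le\frac12$ is the mean of $\chi$. Elliptic estimates give $\|\varphi\|_{C^1}\le C\|\chi\|_{L^3}$, which is as small as we like.

Put $g^t=e^{2t\varphi}g$. For small $t$ we have $g^t\in\U_{\eps/2}$, and $\Delta_{g^t}\varphi\ge\frac14$ near $\pi\M$. By Lemma \ref{lem:var}(1) and (3), we can fix $\varphi$ so that
\begin{equation}\label{eq:grow}
\frac d{dt}\Lambda_{g^t}(\gamma)\ge c\,\ell_g(\gamma)
\end{equation}
for all small $t$ and all closed $g$-geodesics $\gamma$ in a fixed neighborhood of $\M$.

Let $\delta>0$ be small; no constant below depends on it. We consider $t\in[0,\delta]$, and write $S_t=S(g_1,g^t)$, $D_t=D_{g^t}$ and $A_t=A_{g^t}$, the last as in (F3). Then $|D_t-D_0|\le C\delta$. Fix a H\"older exponent $\alpha$ that works for $a_{g,g_1}$ and in (F3). Closed geodesics are taken for the metric $g$.

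Put $j=\lfloor c_1\log(1/\delta)\rfloor$. By (C2), we can choose $c_1>0$ so that a geodesic segment that stays within $\delta^{\theta/4}$ of $\M$ reads only words of length $j+1$ that occur in $\M$. Put $J=Bj$, where the integer $B$ is so large that the bound in (C1) satisfies $(Ce^{-cJ})^\alpha\le\delta^K$.

Let $G$ be the directed graph whose edges are the words of length $2J+1$ all of whose subwords of length $j+1$ occur in $\M$. Each edge goes from its prefix to its suffix of length $2J$. Closed paths in $G$ are the same as closed paths in $G_j$. The numbers of vertices and edges of $G$ are at most $N:=2p(j)^{2B+1}$. By Lemma \ref{lem:words},
\begin{equation}\label{eq:N}
(\log N)^2\le Cj^{2/3}=o\big(\log(1/\delta)\big).
\end{equation}

\smallskip
\emph{Step 2: for each $t\in[0,\delta]$ there is a closed path $z$ in $G$ such that $D_t(\gamma_z)\le\delta^{K-1}$.}
Choose a closed geodesic $\gamma$ with $D_t(\gamma)\le\delta^K$. By iterating it, we may assume that it is long. Since $D_0(\gamma)\le C\delta$, inequality \eqref{eq:stable} shows that $\dist(\cdot,\M)$ has mean at most $C\delta^\theta$ along $\gamma$.

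This distance changes by at most a bounded factor in unit time, because $\M$ is invariant. So the times at which it exceeds $\delta^{\theta/4}$ are covered by $C\delta^{3\theta/4}\ell_g(\gamma)$ intervals of length two. As $J\delta^{3\theta/4}\to0$, there are at least $c\,\ell_g(\gamma)$ crossings around which $\gamma$ stays within $\delta^{\theta/4}$ of $\M$ for more than $J$ crossings in both directions. At each of them $\gamma$ reads an edge of $G$. Hence one edge is read at $q\ge c\,\ell_g(\gamma)/N$ of these crossings.

By (C1), the $q$ corresponding vectors are $Ce^{-cJ}$-close to each other. Cut $\gamma$ at these vectors and close up each piece by (F1). We obtain closed geodesics $\beta_1,\dots,\beta_q$. The function $E=S_t\,a_{g,g_1}-A_t$ has bounded H\"older norm, and its integral over a closed geodesic $\beta$ is comparable to $\ell_g(\beta)D_t(\beta)\ge0$. Therefore
\[
\sum_i\ell_g(\beta_i)\le CqN,\qquad
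\sum_i\int_{\beta_i}E\le C\delta^K\ell_g(\gamma)+Cq\delta^K\le CqN\delta^K .
\]
All terms are nonnegative. So some $\beta=\beta_i$ has $\ell_g(\beta)\le CN$ and $D_t(\beta)\le CN\delta^K\le\delta^{K-1}$.

Now $D_0(\beta)\le C\delta$, so \eqref{eq:stable} and \eqref{eq:N} give
\[
\max_{v\in\beta}\dist(v,\M)\le C\int_\beta\dist(\cdot,\M)\le CN\delta^\theta\le\delta^{\theta/4}.
\]
Hence $\beta$ reads a closed path in $G$, as required.

\smallskip
\emph{Step 3: a polynomial model.}
By (F3), $A_t$ is uniformly within $C\delta^K$ of its Taylor polynomial of degree $K-1$ in $t$, whose coefficients are $\alpha$-H\"older functions. Each edge $e$ of $G$ extends to a bi-infinite path, so by (C3) we can choose a geodesic in $\Omega$ that reads $e$. Integrate the Taylor polynomial and $a_{g,g_1}$ over the piece of this geodesic from the central crossing to the next one. This gives a polynomial $P_e(t)$ of degree less than $K$ and a number $Q_e$.

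For a closed path $z$, let $P_z$ and $Q_z$ be the sums over its edges. By (C1) and the choice of $J$,
\[
|P_z(t)-\ell_{g^t}(\gamma_z)|+|Q_z-\ell_{g_1}(\gamma_z)|\le C|z|\delta^K .
\]
Lemma \ref{lem:balance} in $G_j$, together with \eqref{eq:near}, gives a constant $c_2>0$ such that
\begin{equation}\label{eq:roof}
q_z:=\frac{Q_z}{|z|}=\frac{\bar\tau}{S_0}+O(\delta^{c_2})\qquad\text{for all closed paths }z .
\end{equation}
So the polynomial $r_z=P_z/Q_z$ is within $C\delta^K$ of $\ell_{g^t}(\gamma_z)/\ell_{g_1}(\gamma_z)$. Put $r(t)=\max_zr_z(t)$; the maximum is attained at a simple cycle. By Step 2,
\begin{equation}\label{eq:model}
|r(t)-S_t|\le C\delta^{K-1}\qquad\text{for }t\in[0,\delta].
\end{equation}

\smallskip
\emph{Step 4: one closed geodesic is nearly maximal on a long interval.}
Suppose that on an interval $I\subset[0,\delta]$ we have $|r-\tilde r|\le\omega$, where $\tilde r$ is a polynomial of degree less than $K$. Apply Lemma \ref{lem:param} to the weights $P_e-\tilde rQ_e$. We obtain a subinterval $I'$ and a closed path $z$ with $|z|\le N$ whose mean weight is largest at every $t\in I'$. By \eqref{eq:N}, $|I'|\ge\delta^{o(1)}|I|$.

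Let $t\in I'$, and let $z'$ satisfy $r_{z'}(t)=r(t)$. At this $t$ we have $q_z(r_z-\tilde r)\ge q_{z'}(r-\tilde r)$. By \eqref{eq:roof},
\[
0\le q_z(r-r_z)\le(q_z-q_{z'})(r-\tilde r)\le C\delta^{c_2}\omega .
\]
Thus on $I'$ the polynomial $r_z$ approximates $r$ to within $C\delta^{c_2}\omega$.

Start with $I=[0,\delta]$ and $\tilde r=0$, and repeat this $\lceil K/c_2\rceil$ times. We obtain an interval $I_*$ of length $\delta^{1+o(1)}\ge\delta^2$ and a closed path $z$ with $|z|\le N$, such that $r-r_z\le C\delta^K$ on $I_*$. By \eqref{eq:model}, the closed geodesic $\gamma=\gamma_z$ satisfies
\[
\ell_g(\gamma)\le CN,\qquad D_t(\gamma)\le C\delta^{K-1}\quad\text{for all }t\in I_* .
\]

\smallskip
\emph{Step 5: the contradiction.}
Lemma \ref{lem:loj} now gives $|\Phi_{g^t}(\gamma)|\le CN\delta^4\le\delta^3$ on $I_*$. Since $\Lambda_{g_1}(\gamma)$ does not depend on $t$, the quantity $\Lambda_{g^t}(\gamma)$ varies by at most $C\delta^3\ell_g(\gamma)$ on $I_*$. But $\gamma$ lies within $Ce^{-cj}$ of $\M$, so by \eqref{eq:grow} it varies by at least $c\,\delta^2\ell_g(\gamma)$. This is impossible for small $\delta$.
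\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let $\mathcal O$ be the set of smooth pairs that have a neighborhood on which the Mather and Aubry sets are given by one fixed primitive class, as in item (1). This set is open, and it satisfies (1) by definition.

Let $g_1,g_0\in R^-(M)$ and $k\ge k_0$, and let $\eps$ be small. By Theorem \ref{thm:exists}, some $g\in\U^k_\eps(g_0)$ has a maximal closed geodesic, which we may take primitive. For small $\sigma$, the metric $g'$ of Lemma \ref{lem:lock} also lies in $\U^k_\eps(g_0)$. Approximate its conformal factor in $C^k$ by a smooth function. By Lemma \ref{lem:lock}, we obtain a smooth metric $g_2\in\U^k_\eps(g_0)$ with $(g_1,g_2)\in\mathcal O$. As $k$ and $\eps$ are arbitrary, this proves (2), and in particular the density of $\mathcal O$. \qed

\appendix

\section{A combinatorial lemma}

The following is a variant, for polynomial weights, of Gusfield's divide-and-conquer bound \cite{Gu80}.

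\begin{lemma}\label{lem:param}
Consider a directed graph with at most $N$ vertices, $N\ge2$, that has no multiple edges and contains a closed path. Suppose that each edge has a weight that is a polynomial in $t$ of degree at most $K$. Then every interval $I$ contains a subinterval $I'$ with
\[
|I'|\ge e^{-C_K(\log N)^2}|I|
\]
on which one fixed closed path, with at most $N$ edges, has the largest mean weight among all closed paths.
\end{lemma}

\begin{proof}
Given at most $N^4$ polynomials of degree at most $K$, their nonzero differences have at most $KN^8$ roots. So every interval has a subinterval of relative length at least $(KN^8+1)^{-1}$ on which their order does not change.

We construct nested intervals $I=I_0\supset I_1\supset\cdots$ with the following property. For all vertices $x,y$ and all $l\le2^i$, if there is a path with $l$ edges from $x$ to $y$, then one chosen such path has the largest weight throughout $I_i$. This is trivial for $i=0$.

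Suppose that $I_i$ has been constructed and $2^i<N$. Let $2^i<l\le2^{i+1}$. For each $t\in I_i$, a heaviest path with $l$ edges from $x$ to $y$ can be found among the concatenations of a chosen path with $2^i$ edges and a chosen path with $l-2^i$ edges. Over all $x$, $y$, $l$ and all intermediate vertices, there are at most $N^4$ such concatenations. We let $I_{i+1}$ be a subinterval on which the order of their weights does not change.

After $\lceil\log_2N\rceil$ steps we have a heaviest closed path for each base vertex and each length $l\le N$. Pass to a last subinterval on which the order of their mean weights does not change. Every closed path decomposes into simple cycles, so the best of these paths is best among all closed paths. The total loss in length is a factor of at most $(KN^8+1)^{\log_2N+2}$.
\end{proof}

\section{Some open questions}

\begin{question}
If $\dim M\ge3$, is the Mather set a single closed geodesic for an open and dense set of pairs in $R^-(M)\times R^-(M)$?
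\end{question}

We have not been able to decide this. Section \ref{sec:dim} and Lemma \ref{lem:lock} are valid in every dimension. The main obstacle is Proposition \ref{prop:twist}, which uses that the sign of a cross ratio is determined by the cyclic order on the boundary circle.

\begin{question}
On a surface, is the Mather set a closed geodesic for almost every parameter in a generic finite-dimensional family of pairs?
\end{question}

This would be the counterpart of the prevalence theorems of \cite{GSZ25,HKL26}. Theorem \ref{main1} gives no estimate on the measure of the exceptional set.

\end{document}
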